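\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RV}{\mathcal{R}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of Chi's strong renewal theorem\\ with infinite mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a random walk on the line whose steps are attracted to a stable law of index $\alpha\in(0,1/2]$. Chi [\textit{Ann. Appl. Probab.} \textbf{25} (2015) 1513--1539] proved the strong renewal theorem for such a walk under an integral condition on the local probabilities of one step. We give a short proof that uses no large deviation estimate. The early part of the renewal series is controlled by a single inequality, which follows from the exchangeability of the steps and a concentration bound. One-sided and two-sided walks are treated together, and a logarithmic growth requirement in Chi's hypotheses is removed.
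\end{abstract}

\section{Introduction}

Let $S_0=0$ and $S_n=X_1+\dots+X_n$, where the $X_i$ are independent copies of a real random variable $X$ with distribution function $F$. Put $\Fb=1-F$, and write $\RV_\rho$ for the functions that vary regularly at infinity with index $\rho$. Throughout, we suppose that, as $x\to\infty$,
\begin{equation}\label{tails}
\Fb(x)\sim \frac1{A(x)},\qquad \frac{F(-x)}{\Fb(x)}\to r_F\in[0,\infty),
\qquad\text{where } A\in\RV_\alpha,\ 0<\alpha<1 .
\end{equation}
For $I=(0,h]$, the strong renewal theorem (SRT) says that
\[
U(x+I)=\sum_{n=1}^\infty \PP\{S_n\in x+I\}
\]
is asymptotic to a constant times $A(x)/x$.

The subject goes back to Garsia and Lamperti \cite{GL}, Williamson \cite{Wil} and Erickson \cite{Eri}. The terms with $n>\delta A(x)$ are governed by the local limit theorems (LLTs). The difficulty is to show that the other terms are negligible when $\delta$ is small, and for $\alpha\le1/2$ this can fail. Doney \cite{Don}, for arithmetic $F$, and Vatutin and Topchii \cite{VT}, for nonlattice $F$, obtained the SRT when
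\[
\omega_I(y)=y\,\PP\{X\in y+I\}/\Fb(y),\qquad y\ge 0,
\]
is bounded. Chi \cite{Chi} allowed $\omega_I$ to be unbounded, and imposed instead a growth condition on
\[
K(x,T)=\int_0^x[\omega_I(y)-T]^+\dd y .
\]

Chi's proof conditions on the number of positive steps and distinguishes four configurations of the largest ones. It relies on an exponentially tilted local estimate from \cite{DDS}, and on an equidistribution argument for laws that are lattice but not arithmetic. A refinement in \cite{Chi2} uses a similar local estimate. Caravenna and Doney \cite{CD} later found necessary and sufficient conditions for the SRT, and they note that Chi's conditions can be deduced from their theorem for nonnegative steps. They start from a local large deviation bound, obtained from the Fuk--Nagaev inequality, and then estimate the contribution of big jumps. This takes about six more pages for nonnegative steps, and much more for two-sided walks. Melbourne and Terhesiu \cite{MT} gave a short Fourier proof of the unconstrained form of that bound, but this form alone does not yield the SRT for $\alpha\le1/2$.

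Our proof of Chi's theorem needs none of these estimates. Its starting point is that $\PP\{S_n\in x+I\}=O(1/x)$, uniformly in $n$, would already suffice, because only $\delta A(x)$ terms have to be discarded. Suppose for illustration that $X$ is integer valued, with $y\,\PP\{X=y\}\le T\Fb(y)$ for $y\ge1$. Since the steps are exchangeable,
\[
x\,\PP\{S_n=x\}= n\,\EE[X_n;\,S_n=x]\le Tn\sum_{y\ge1}\Fb(y)\,\PP\{S_{n-1}=x-y\}.
\]
Let $A(a_n)=n$. The terms with $y>a_n$ contribute at most $Tn\Fb(a_n)=O(1)$. The other terms also contribute $O(1)$, because $\PP\{S_{n-1}=\cdot\}=O(1/a_n)$ and $\sum_{y\le a_n}\Fb(y)=O(a_n/n)$. This settles Doney's case. For Chi's theorem, we replace the weight $X_n$ by $\min(X_n^+,x)$ and keep track of the excess of $\omega_I$ over $T$.

The equality in the last display is the classical size-biasing identity for sums \cite{AGK}. Its sum over $n$ corresponds to differentiating the renewal generating function, which is a known device in renewal theory; cf.\ \cite{Nag}. The use of the LLTs for large $n$ and the passage to a lazy walk are also standard, and the regular variation calculations are close to those in \cite{Chi}. Our contribution is Lemma~\ref{lem:key}, and the observation that it can replace the large deviation analysis.

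Section~\ref{sec:results} states the theorem, and Section~\ref{sec:proofs} proves it.

\section{Main results}\label{sec:results}

We may take $A$ to be an increasing homeomorphism of $[0,\infty)$. Then $A^{-1}\in\RV_{1/\alpha}$, and we set $a_n=A^{-1}(n)$. By \eqref{tails}, $S_n/a_n$ converges in distribution to a stable law that depends only on $\alpha$ and $r_F$ (\cite{Bre}, Chapter~9). Its density $g$ is bounded and uniformly continuous.

We call $F$ \emph{lattice} if it is carried by some $b+d\ZZ$ with $d>0$, and \emph{arithmetic} if one can take $b=0$. In the latter case, its \emph{span} is the largest $d$ such that $d\ZZ$ carries $F$. From now on, $h$ is the span if $F$ is arithmetic, and is any fixed positive number otherwise.

\begin{assumption}\label{ass}
For some $T>0$, $c\in[0,\alpha]$ and nondecreasing $L\in\RV_c$ with $L(x)\to\infty$, the following are true as $x\to\infty$.
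\begin{itemize}
\item[(a)] $\displaystyle x\Fb(x)\sum_{n\le L(x)}\PP\{S_n\in x+I\}\to0$.
\item[(b)] If $\alpha<1/2$, then $K(x,T)=o(A(x)^2/u(x))$, where $\displaystyle u(x)=\sum_{n\ge L(x)}\frac n{a_n}$.
\item[(c)] If $\alpha=1/2$, then, with $\displaystyle\tilde u(x)=\int_1^{A(x)}\frac{y\dd y}{A^{-1}(y)}$,
\[
K(x,T)=\begin{cases}
O(A(x)^2/\tilde u(x))&\text{if }\tilde u(x)/\tilde u(L(x))\to1,\\
o(A(x)^2/\tilde u(x))&\text{otherwise.}
\end{cases}
\]
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm}
Suppose that \eqref{tails} holds with $\alpha\in(0,1/2]$ and that Assumption~\ref{ass} is satisfied. Then
\begin{equation}\label{srt}
\lim_{x\to\infty}x\Fb(x)\,U(x+I)=h\alpha\int_0^\infty s^{-\alpha}g(s)\dd s .
\end{equation}
\end{theorem}

\begin{remark}
This is Theorem~2.1 of \cite{Chi} with one hypothesis fewer. There, $L(x)/\ln x\to\infty$ is also required when $\PP\{X>0\}<1$. Writing $A^{-1}(y)=y^{1/\alpha}\beta(y)$ shows that $u$ and $\tilde u$ are the functions $u_\theta$ and $\tilde u$ of that paper.
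\end{remark}

\section{Proofs for SRT}\label{sec:proofs}

Let $J=(-h,h)$. The letter $C$ denotes constants that may vary from one use to the next but do not depend on $n$, $x$ or $\delta$. We use the following classical results from \cite{BGT}.

\smallskip\noindent
\emph{Regular variation} (Section~1.5). Let $f\in\RV_\rho$, and let $x_0$ be large. By Karamata's theorem, $\int_{x_0}^x f\sim xf(x)/(\rho+1)$ if $\rho>-1$; $\int_x^\infty f\sim xf(x)/|\rho+1|$ if $\rho<-1$; and $\int_{x_0}^xf\in\RV_0$ if $\rho=-1$. The same holds for sums. By Potter's bound, if $\gamma<\rho$ and $t_0>0$, then $t^{-\gamma}f(tx)/f(x)$ is bounded away from $0$ for $t\ge t_0$ and large $x$.

\smallskip\noindent
\emph{The LLTs of Stone and Gnedenko} (Theorems~8.4.1 and 8.4.2). If $F$ is nonlattice, then for every $h>0$,
\begin{equation}\label{stone}
\sup_x\big|a_n\PP\{S_n\in x+I\}-h\,g(x/a_n)\big|\to0,\qquad n\to\infty .
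\end{equation}
If $F$ is carried by $b+d\ZZ$ with $d$ maximal, then
\begin{equation}\label{gnedenko}
\sup_{y\in nb+d\ZZ}\big|a_n\PP\{S_n=y\}-d\,g(y/a_n)\big|\to0,\qquad n\to\infty .
\end{equation}
Since $g$ is bounded and $a_{n-1}\sim a_n$, in both cases
\begin{equation}\label{conc}
\sup_z\PP\{S_{n-1}\in z+J\}\le C/a_n,\qquad n\ge1 .
\end{equation}

\subsection{An auxiliary result}

Fix $T>0$. For $x,y>0$, define
\[
\psi_x(y)=\min(1,x/y)\,\Fb(y),\qquad
D(x)=\int_0^\infty\psi_x(y)\,[\omega_I(y)-T]^+\dd y .
\]

\begin{lemma}\label{lem:key}
Under \eqref{tails}, for all $n\ge1$ and $x>0$,
\[
x\,\PP\{S_n\in x+I\}\le C+C\,\frac{n}{a_n}\,D(x).
\]
\end{lemma}

\begin{proof}
Let $\phi(y)=\min(y^+,x)$. If $S_n>x$, then $\sum_{i\le n}\phi(X_i)\ge x$, since either some $X_i$ exceeds $x$, or $\phi(X_i)\ge X_i$ for all $i\le n$. By exchangeability,
\[
x\,\PP\{S_n\in x+I\}\le n\,\EE[\phi(X_n);\,S_n\in x+I].
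\]
Insert $h=\int\mathbf 1\{X_n\in y+I\}\dd y$ into the expectation. If $X_n\in y+I$ and $S_n\in x+I$, then $\phi(X_n)\le\phi(y+h)$ and $S_{n-1}\in x-y+J$. Hence, by independence,
\begin{equation}\label{exch}
hx\,\PP\{S_n\in x+I\}\le n\int_{-h}^\infty\phi(y+h)\,\PP\{X\in y+I\}\,q(y)\dd y,
\end{equation}
where $q(y)=\PP\{S_{n-1}\in x-y+J\}$. We have $q\le C/a_n$ by \eqref{conc}, and $\int q=2h$ by Fubini's theorem.

The range $|y|\le h$ contributes at most $Cn/a_n\le C$ to \eqref{exch}. For $y>h$, we have $\phi(y+h)\le2y\min(1,x/y)$, so
\[
\phi(y+h)\,\PP\{X\in y+I\}\le2\psi_x(y)\,\omega_I(y)\le 2T\Fb(y)+2\psi_x(y)[\omega_I(y)-T]^+ .
\]
The last term contributes at most $C(n/a_n)D(x)$. For the remaining term,
\[
n\int_0^\infty\Fb(y)q(y)\dd y\le\frac{Cn}{a_n}\int_0^{a_n}\Fb(y)\dd y+2hn\Fb(a_n)\le C,
\]
by Karamata's theorem and $n\Fb(a_n)\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

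The theorem is the combination of the next two lemmas.

\begin{lemma}\label{lem:small}
Under the hypotheses of Theorem~\ref{thm},
\begin{equation}\label{small}
\lim_{\delta\to0+}\limsup_{x\to\infty}\frac{x}{A(x)}\sum_{n\le\delta A(x)}\PP\{S_n\in x+I\}=0 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:large}
Under \eqref{tails}, relation \eqref{small} implies \eqref{srt}.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Let $w(x)=\sum_{L(x)<n\le A(x)}n/a_n$. For $0<\delta<1$, Lemma~\ref{lem:key} gives
\[
\frac{x}{A(x)}\sum_{L(x)<n\le\delta A(x)}\PP\{S_n\in x+I\}\le C\delta+C\,\frac{w(x)D(x)}{A(x)} .
\]
In view of Assumption~\ref{ass}(a), it remains to check that
\begin{equation}\label{goal}
w(x)D(x)=o(A(x)).
\end{equation}

Put $v=u$ if $\alpha<1/2$, and $v=\tilde u$ if $\alpha=1/2$. By Karamata's theorem and $L\to\infty$, we have $v\in\RV_{c(2-1/\alpha)}$ in both cases. Thus $A/v$ is regularly varying with index
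\[
\alpha+c(1/\alpha-2)\in[\alpha,1-\alpha]\subset(0,1).
\]
Since $\psi_x$ is nonincreasing, $\psi_x(y)\le2\int_{y/2}^y\psi_x(t)\,t^{-1}\dd t$. By Fubini's theorem,
\[
D(x)\le2\int_0^x\Fb(t)K(2t,T)\,\frac{\mathrm dt}{t}+2x\int_x^\infty\Fb(t)K(2t,T)\,\frac{\mathrm dt}{t^2}.
\]
The first integral converges at $0$, because $\omega_I(y)\le y$. By Assumption~\ref{ass}, $\Fb(t)K(2t,T)=O(A(t)/v(t))$ as $t\to\infty$. As the index of $A/v$ lies in $(0,1)$, Karamata's theorem applies to both integrals and yields
\begin{equation}\label{D}
D=O(A/v),\qquad\text{and}\qquad D=o(A/v)\ \text{ if }\ K(\cdot,T)=o(A^2/v).
\end{equation}

If $\alpha<1/2$, then $w\le u$, and \eqref{goal} follows from \eqref{D}. Let $\alpha=1/2$. For $n\ge2$ and $y\in[n-1,n]$, we have $n/a_n\le2y/A^{-1}(y)$. For large $x$, we also have $1\le A(L(x))\le L(x)-1$ and $L(x)\le x$. Therefore
\[
w(x)\le2\int_{A(L(x))}^{A(x)}\frac{y\dd y}{A^{-1}(y)}=2[\tilde u(x)-\tilde u(L(x))].
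\]
This is $o(\tilde u(x))$ in the first case of Assumption~\ref{ass}(c), and $O(\tilde u(x))$ in the second. In either case, \eqref{D} gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
We first reduce to the case $\PP\{X=0\}>0$. Let $\hat S_n=S_{B_n}$, where $B_n$ counts the heads in the first $n$ tosses of an independent fair coin. This is a random walk whose step law has an atom at $0$. It satisfies \eqref{tails} with $2A$ in place of $A$ and the same $r_F$, so it has the same $g$. It is arithmetic exactly when $F$ is, with the same span. Since $B_n\le n$ and $\sum_{n\ge0}\PP\{B_n=k\}=2$ for each $k\ge0$, its renewal measure $\hat U$ satisfies, for $x>0$ and all $N$,
\[
\hat U(x+I)=2U(x+I),\qquad
\sum_{n\le N}\PP\{\hat S_n\in x+I\}\le2\sum_{k\le N}\PP\{S_k\in x+I\}.
\]
So \eqref{small} passes from $S$ to $\hat S$, and \eqref{srt} passes from $\hat S$ back to $S$.

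Suppose, then, that $\PP\{X=0\}>0$. Every lattice carrying $F$ now contains $0$. Hence either $F$ is nonlattice, or \eqref{gnedenko} holds with $b=0$ and $d=h$. In the second case, $x+I$ contains exactly one point of $h\ZZ$, so the uniform continuity of $g$ shows that \eqref{stone} holds as well.

Fix $\delta>0$. With $n(t)=\lceil tA(x)\rceil$ and $\delta_x=\lfloor\delta A(x)\rfloor/A(x)\to\delta$,
\[
\frac{x}{A(x)}\sum_{n>\delta A(x)}\PP\{S_n\in x+I\}=\int_{\delta_x}^\infty x\,\PP\{S_{n(t)}\in x+I\}\dd t .
\]
For each $t>0$, we have $x/a_{n(t)}\to t^{-1/\alpha}$ as $x\to\infty$. By \eqref{stone}, the integrand therefore tends to $h\,t^{-1/\alpha}g(t^{-1/\alpha})$. By \eqref{conc}, it is at most $Cx/A^{-1}(tA(x))$. For a fixed $\gamma\in(1,1/\alpha)$, Potter's bound shows that this is $O(t^{-\gamma})$, uniformly for $t\ge\delta/2$ and large $x$. Dominated convergence and the substitution $t=s^{-\alpha}$ give
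\[
\lim_{x\to\infty}\frac{x}{A(x)}\sum_{n>\delta A(x)}\PP\{S_n\in x+I\}=h\alpha\int_0^{\delta^{-1/\alpha}}s^{-\alpha}g(s)\dd s .
\]
Letting $\delta\to0$ and using \eqref{small} and $\Fb\sim1/A$, we obtain \eqref{srt}.
\end{proof}

\begin{remark}
The regular variation of $L$ was used only to verify \eqref{goal}. Thus, for every $\alpha\in(0,1)$, the SRT holds as soon as some $T>0$ and some function $L\ge0$ satisfy Assumption~\ref{ass}(a) and \eqref{goal}. If $\omega_I$ is bounded, then $D\equiv0$ for large $T$, and the choice $L\equiv0$ recovers the SRTs of \cite{Don,VT}.
\end{remark}

\end{document}
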